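\documentclass{amsart}
\usepackage{amsthm, amsmath, amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\LL}{\mathbb L}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathbb O}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\T}{\mathcal T}
\newcommand{\Nu}{\mathcal N}
\newcommand{\Stck}{\mathrm{Stck}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tw}{{}^{\tau}\!}

\title[The class formula for classifying stacks]{A proof of the class formula for $F_4$, $E_6$ and the spin groups up to $\Spin_{14}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
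\begin{abstract}
For a connected reductive group $G$, one asks whether the class of $BG$ in the Grothendieck ring of stacks is the inverse of the class of $G$. Among the simply connected simple groups that are not special, this was known for $G_2$, $\Spin_7$ and $\Spin_8$. In this article we prove it for $F_4$, $E_6$ and $\Spin_n$ with $n\leq 14$, over an algebraically closed field of characteristic zero. The main tools are the contraction of the null cone by one-parameter subgroups and a fibrewise computation with special unitary groups.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field, let $K_0(\Stck_k)$ be the Grothendieck ring of algebraic stacks over $k$, and write $\{X\}$ for the class of a stack $X$. If a linear algebraic group $G$ is special, then $\{X\}=\{G\}\{Y\}$ for every $G$-torsor $X\to Y$. For other connected groups this can fail, as Ekedahl showed \cite{E1}. Behrend and Dhillon impose such relations in their work on the stack of $G$-bundles on a curve \cite{BD}. The basic case is the universal torsor $\mathrm{Spec}\,k\to BG$.

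\begin{question}[Class formula, cf. \cite{E1, Be, PT}]\label{question}
For which connected reductive groups $G$ does the identity $\{BG\}=\{G\}^{-1}$ hold in $K_0(\Stck_k)$?
\end{question}

The formula was proved for $\mathrm{PGL}_2$ and $\mathrm{PGL}_3$ by Bergh \cite{Be}, and for the split special orthogonal groups by Dhillon--Young \cite{DY} and Talpo--Vistoli \cite{TV}. Scavia \cite{Sc} found non-split tori for which it fails. The simply connected groups of types $A$ and $C$ are special. Beyond these, Pirisi and Talpo \cite{PT} proved the formula for $G_2$, $\Spin_7$ and $\Spin_8$, and reduced the other spin groups to a problem on finite $2$-groups. They expect it to fail for $\Spin_n$ with $n\geq 15$. We answer the question for all spin groups below that bound, and for two more exceptional groups.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field of characteristic zero. Let $G$ be a connected reductive group over $k$ whose derived group is simply connected and has no simple factor $E_7$, $E_8$ or $\Spin_n$ with $n\geq 15$. Then $\{BG\}=\{G\}^{-1}$ in $K_0(\Stck_k)$.
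\end{theorem}

In particular, the formula holds for every simply connected semisimple group of rank at most $6$. To our knowledge the cases $\Spin_9,\dots,\Spin_{14}$, $F_4$ and $E_6$ are new. The theorem is not a complete answer to Question \ref{question}: our method does not decide the excluded groups.

The proof computes the class of $[V/G]$ in two ways for a suitable representation $V$, as in \cite{E2, PT, TV}. We avoid listing the orbits in the null cone by using the stratification of Hesselink and Kirwan \cite{H, Ki}, which reduces everything there to Levi subgroups. The same recursion computes Betti numbers in \cite{Ki} and numbers of points in \cite{CP}. For the spin groups we then use the generic stabilizers of spinors, as is done for the Noether problem in \cite{RS}. For $F_4$ we descend to $\Spin_8\rtimes S_3$, and then to the unitary groups of degree three that appear in the second Tits construction \cite{KMRT}.

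\section{Preliminaries on classes of stacks}

\subsection{Notation}
From now on $k$ is algebraically closed of characteristic zero, and $F$ denotes a field containing $k$. Stacks are algebraic, of finite type, with affine stabilizers. The group $K_0(\Stck_F)$ is generated by the isomorphism classes of stacks. The relations are $\{X\}=\{Z\}+\{X\setminus Z\}$ for $Z$ closed in $X$, and $\{E\}=\{X\times\A^r\}$ for a vector bundle $E$ of rank $r$ on $X$. Put $\LL=\{\A^1\}$. By \cite{E1}, the elements $\LL$ and $\LL^n-1$, $n\geq 1$, are invertible, and a $\GL_n$-torsor over $Y$ has class $\{\GL_n\}\{Y\}$.

Let $\T$ be the subring generated by $\LL^{\pm1}$ and the $(\LL^n-1)^{-1}$. A stack is called {\it Tate} if its class lies in $\T$. We write $x\equiv y$ if $x-y\in\T$.

\begin{lemma}\label{enough}
If $G$ is connected reductive over $k$ and $BG$ is Tate, then $\{BG\}\{G\}=1$.
\end{lemma}

\begin{proof}
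The virtual Poincar\'e polynomial extends to a ring homomorphism $K_0(\Stck_k)\to\mathbb Q(u)$ with $\LL\mapsto u^2$, which is injective on $\T$. It is multiplicative for the torsor $\GL_n\to\GL_n/G$, because $G$ is connected \cite{BP}. Since $\{BG\}=\{\GL_n/G\}/\{\GL_n\}$, it sends $\{BG\}\{G\}$ to $1$. Finally $\{G\}\in\T$ by the Bruhat decomposition.
\end{proof}

\subsection{Computing fibre by fibre}
We shall use the following standard principle throughout.

\begin{lemma}\label{fibre}
Let $X_i\to Y$ be finitely many morphisms of stacks over $F$, and let $c_i\in K_0(\Stck_F)$. Suppose that $\sum c_i\{X_{i,y}\}=0$ in $K_0(\Stck_{F'})$ for every field $F'\supset F$ and every $y\in Y(F')$. Then $\sum c_i\{X_i\}=0$.
\end{lemma}

\begin{proof}
The stack $Y$ is stratified by quotients $[Z/\GL_n]$ with $Z$ a variety \cite[\S3.5]{Kr}. Pulling back to $Z$ multiplies all classes by the unit $\{\GL_n\}$, so we may assume that $Y$ is a variety. The relation at a generic point of $Y$ follows from finitely many defining relations, and these spread out over an open subset. Conclude by Noetherian induction.
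\end{proof}

In particular, $\{X\}=\{H\}\{Y\}$ for an $H$-torsor $X\to Y$ whenever $H^1(F',H)$ is trivial for all fields $F'\supset F$. This applies to unipotent groups, quasi-trivial tori, unit groups of separable algebras, $\SL_n$ and $\mathrm{Sp}_{2n}$. Thus $B\SL_n$ and $B\mathrm{Sp}_{2n}$ are Tate. If $G$ is connected reductive over $k$ with derived group $G'$, then $BG'\to BG$ is a torsor under $G/G'\cong\Gm^r$, so
\begin{equation}\label{derived}
\{BG'\}=(\LL-1)^r\{BG\}.
\end{equation}
We also recall that two $k$-stacks have the same class if some morphism between them is an equivalence on $k$-points, since it becomes an isomorphism after stratification \cite[\S3]{Br}.

\subsection{Twisting by a finite group}
Let $\Gamma$ be a subgroup of $S_3\times S_2$. It is a product of cyclic and symmetric groups, so $\{B\Gamma\}=1$ by \cite{E2}. Let $X$ be a $k$-stack with an action of $\Gamma$. For a $\Gamma$-torsor $\tau$ over $F$, the twist $\tw X$ is the fibre of $[X/\Gamma]\to B\Gamma$ over $\tau$. We call $X$ {\it Artin--Tate} if there are subgroups $\Gamma_i\subset\Gamma$ and elements $c_i\in\T$ such that
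$$\{\tw X\}=\sum_i c_i\{\tau/\Gamma_i\}\qquad\text{for all $F$ and all $\tau$}.$$
Expressions of this form are closed under sums and products, and under restriction to and induction from subgroups. If $X$ is Artin--Tate, then $[X/\Gamma]$ is Tate by Lemma \ref{fibre}.

\begin{lemma}\label{perm}
For a finite $\Gamma$-set $I$, the stacks $\Gm^I$, $B\Gm^I$ and $B\SL_2^I$ are Artin--Tate.
\end{lemma}

\begin{proof}
Use induction on $|I|$, for all $\Gamma$ at once. Stratify $\A^I$, $[\A^1/\Gm]^I$ and $[\A^2/\SL_2]^I$ by the set $J\subset I$ of indices with nonzero coordinate. The strata are induced from
$$\Gm^J,\qquad B\Gm^{I\setminus J},\qquad B\mathbb G_a^J\times B\SL_2^{I\setminus J},$$
respectively. The twisted total spaces have classes $\LL^{|I|}$, $\LL^{|I|}\{\tw B\Gm^I\}$ and $\LL^{2|I|}\{\tw B\SL_2^I\}$. Solve for the stratum $J=I$ in the first case and for the stratum $J=\emptyset$ in the other two.
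\end{proof}

The next lemma uses the symmetric square of \cite{E1}.

\begin{lemma}\label{wreath}
If $BH$ is Tate, so is $B((H\times H)\rtimes S_2)$, where $S_2$ exchanges the factors.
\end{lemma}

\begin{proof}
Put $\sigma(X)=\{[X^2/S_2]\}$. The assignment $X\mapsto 1+\{X\}u+\sigma(X)u^2$, with values in the units of $K_0(\Stck_k)[u]/(u^3)$, respects both kinds of defining relations. So $\sigma$ is defined on $K_0(\Stck_k)$, and
$$\sigma(x+y)=\sigma(x)+\sigma(y)+xy,\qquad \sigma(\LL x)=\LL^2\sigma(x),\qquad\sigma(1)=1.$$
If $y=(\LL^n-1)x$, these rules give $(\LL^{2n}-1)\sigma(x)=\sigma(y)+xy$. It follows that $\sigma(\T)\subset\T$.
\end{proof}

\begin{lemma}\label{cyclic}
Let $1\to H\to N\to\mu_d\to1$ be exact, with $H$ connected semisimple over $k$. Let $\theta$ be any automorphism of $H$ of finite order in the outer class defined by a generator $\zeta$ of $\mu_d$. Then $\{BN\}=\{B(H\rtimes\langle\theta\rangle)\}$.
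\end{lemma}

\begin{proof}
Choose $n\in N$ above $\zeta$ inducing $\theta$. A power of $n$ is central in $H$, so $n$ has finite order $e$. Choose a generator $\xi$ of $\mu_e$ with $\xi^{e/d}=\zeta$, and let it act on $H$ by $\theta$. The kernel of the surjection $H\rtimes\mu_e\to N$, $\xi\mapsto n$, projects isomorphically onto $\mu_{e/d}$. Hence the power map $z\mapsto z^{e/d}$ gives
$$[\Gm/(H\rtimes\mu_e)]\cong[\Gm/N].$$
These are $\Gm$-torsors over the classifying stacks, so $\{B(H\rtimes\mu_e)\}=\{BN\}$. The same argument applies to $H\rtimes\mu_e\to H\rtimes\langle\theta\rangle$.
\end{proof}

\subsection{Special unitary groups}
Let $K$ be a quadratic \'etale $F$-algebra and let $R$ denote Weil restriction from $K$ to $F$. Put $\epsilon=\{\mathrm{Spec}\,K\}-1$, so that $\epsilon^2=1$. Removing two conjugate subspaces from $R\A^n$ gives
$$\{R(\A^n\setminus0)\}=(\LL^n-1)(\LL^n-\epsilon).$$
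This is a unit of $\T[\epsilon]$, because $(\LL^n-\epsilon)(\LL^n+\epsilon)=\LL^{2n}-1$. Therefore the classes of $R\GL_n$ and of the Weil restrictions of Grassmannians are units of $\T[\epsilon]$ too.

\begin{proposition}\label{unitary}
Let $A$ be an Azumaya algebra of odd degree $n$ over $K$ with a unitary involution.
\begin{itemize}
\item[(i)] If $A=M_n(K)$ with the conjugate transpose, then $\{B\SU(A)\}\in\T[\epsilon]$.
\item[(ii)] If $n=3$ and $P$ is the Weil restriction of the Severi--Brauer variety of $A$, then $\{B\SU(A)\}=\alpha+\beta\{P\}$ with $\alpha,\beta\in\T[\epsilon]$.
\end{itemize}
These elements of $\T[\epsilon]$ are given by formulas independent of $F$, $K$ and $A$.
\end{proposition}

\begin{proof}
Let $\mathcal H^\times$ be the variety of invertible hermitian elements of $A$, and let $A^\times$ be the $F$-group of units. The variety
$$X=\{(h,\mu)\in\mathcal H^\times\times R\Gm:\ \mathrm{Nrd}(h)=\mu\bar\mu\}$$
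is homogeneous under $A^\times$, acting by $g\cdot(h,\mu)=(ghg^*,\mathrm{Nrd}(g)\mu)$. The stabilizer of $(1,1)$ is $\SU(A)$. The map $(h,\mu,s)\mapsto(sh,s^{(n-1)/2}\mu)$ is an isomorphism $X\times\Gm\to\mathcal H^\times\times R\Gm$. Hence
\begin{equation}\label{su}
\{B\SU(A)\}=(\LL-\epsilon)\{\mathcal H^\times\}\{A^\times\}^{-1}.
\end{equation}

(i) Let $h_j$ be the class of the invertible hermitian matrices of size $j$. Sorting hermitian matrices by their kernels gives $\LL^{n^2}=\sum_j\{R\,\mathrm{Gr}(n-j,n)\}h_j$, for every $n$. So $h_n\in\T[\epsilon]$ by induction, and (\ref{su}) applies.

(ii) Put $w=\{P\}/\{R\PP^2\}$. Let $Z$ be an $F$-variety whose residue fields all split $A$. Suppose that $Z$ becomes isomorphic to an $F$-variety $Z_0$ over every field that splits $A$. Applying Lemma \ref{fibre} to the two projections of $Z\times P$, we get $\{Z\}=w\{Z_0\}$. The case $Z=P$ gives $w^2=w$.

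An algebra of degree $3$ with a nonzero singular element is split. So the observation applies to the variety of nonzero singular hermitian elements and to $R(A\setminus0)\setminus A^\times$. In both cases $Z_0$ is the corresponding variety for $M_3(K)$. Indeed, when $A$ is split the involution is adjoint to a hermitian matrix, and multiplication by that matrix identifies hermitian elements with hermitian matrices, preserving rank. We obtain
\begin{align*}
\{\mathcal H^\times\}&=(1-w)(\LL^9-1)+w\,h_3,\\
\{A^\times\}&=(1-w)\{R(\A^9\setminus0)\}+w\{R\GL_3\}.
\end{align*}
As $w$ is idempotent, the second expression is inverted by inverting its two coefficients. Now use (\ref{su}).
\end{proof}

By (i), for odd $n$ the stack $B\SL_n$ is Artin--Tate for the action of $S_2$ by inverse transpose. Thus $B(\SL_n\rtimes S_2)$ is Tate.

\section{The null cone and its complement}

In this section reductive groups are over $k$ and need not be connected. The null cone $\Nu(V)$ of a representation $V$ is the common zero set of the homogeneous invariants of positive degree.

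\subsection{Contracting the unstable strata}
Let $G$ be reductive. Linearize its action on $\PP(V)$ by $\mathcal O(1)$ twisted by a rational character. We use the following form of the stratification in \cite{H} and \cite[\S\S12--13]{Ki}.

\begin{theorem}[Hesselink, Kirwan]\label{hk}
The complement of the semistable locus $\PP(V)^{ss}$ is a finite disjoint union of $G$-stable locally closed strata $G\times^{Q}Y$ of the following kind. There is a nontrivial one-parameter subgroup $\lambda$, with centralizer $C$ and parabolic subgroup $Q=U\rtimes C$. There is a weight space $W\subset V$ of $\lambda$ all of whose points are destabilized by $\lambda$. The limit under $\lambda$ makes $Y$ a vector bundle over $\PP(W)^{ss}$, equivariantly for $Q\to C$. Here semistability in $\PP(W)$ refers to $C$ and to a rational character of $C$.
\end{theorem}

For disconnected $G$, apply the usual statement to $G^\circ$ with a $G$-invariant norm on one-parameter subgroups. Then $G$ permutes the strata, and the stabilizer of the stratum of $\lambda$ is $G^\circ C$. This gives the statement above.

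The fibres of $[Y/Q]\to[\PP(W)^{ss}/C]$ are quotients of affine spaces by forms of $U$. By Lemma \ref{fibre}, there is an integer $a$ such that
\begin{equation}\label{stratum}
\{[(G\times^QY)/G]\}=\LL^a\{[\PP(W)^{ss}/C]\}.
\end{equation}

\begin{proposition}\label{null}
Let $G$ be reductive, and suppose that $BC_G(S)$ is Tate for every nontrivial torus $S\subset G$. Then $\{[\Nu(V)/G]\}\equiv\{BG\}$ for every representation $V$.
\end{proposition}

\begin{proof}
First assume that $BG$ is Tate as well. We claim that $[\PP(V)^{ss}/G]$ is Tate for every rational character, and argue by induction on $\dim V$, for all such $G$ at once. We may assume that $\PP(V)^{ss}$ is not empty. Then every $W$ in Theorem \ref{hk} is a proper subspace of $V$. The hypotheses pass to $C$, since the centralizer of a torus $S$ in $C$ is the centralizer of $S\cdot\lambda(\Gm)$ in $G$. So the classes (\ref{stratum}) lie in $\T$. The claim follows, because
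$$\{[\PP(V)/G]\}=\frac{\LL^{\dim V}-1}{\LL-1}\{BG\}\in\T.$$

In general, take the trivial character. The claim applies to every group $C$ that occurs, so the quotient of the unstable locus of $\PP(V)$ by $G$ is Tate. The stack $[(\Nu(V)\setminus0)/G]$ is a $\Gm$-torsor over it, and the origin contributes $\{BG\}$.
\end{proof}

\subsection{Representations with one invariant}

\begin{corollary}\label{one}
Let $G$ be connected semisimple, with $BM$ Tate for every proper Levi subgroup $M$. Let $V$ be a representation with $k[V]^G=k[f]$, where $f$ is homogeneous of degree $d>0$. Suppose that $f^{-1}(1)$ is one orbit $Gv$, with connected semisimple stabilizer $H$. Let $\theta$ be an automorphism of $H$ of finite order, in the outer class induced by an element of $G$ that multiplies $v$ by a primitive $d$-th root of unity. Then $BG$ is Tate if and only if $B(H\rtimes\langle\theta\rangle)$ is Tate.
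\end{corollary}

\begin{proof}
The complement of $\Nu(V)$ is one orbit of $G\times\Gm$. Its stabilizer $N$ is an extension of $\mu_d$ by $H$, and its quotient by $G$ is a $\Gm$-torsor over $BN$. Proposition \ref{null} gives
$$\LL^{\dim V}\{BG\}=\{[V/G]\}\equiv\{BG\}+(\LL-1)\{BN\}.$$
Conclude by Lemma \ref{cyclic}.
\end{proof}

The representations in the following table satisfy the conditions on $V$. For $\Spin_{11}$ and $\Spin_{14}$ this is due to Igusa \cite{I} and Popov \cite{P}; see also the table of generic stabilizers in \cite{GG}. The other rows are classical \cite{I, SV}.
$$
\begin{array}{l|c|c|l}
G&\dim V&d&H\\ \hline
G_2&7&2&\SL_3\\
\Spin_n\ (n\geq7)&n&2&\Spin_{n-1}\\
\Spin_7&8&2&G_2\\
\Spin_9&16&2&\Spin_7\\
\Spin_{11}&32&4&\SL_5\\
\Spin_{14}&64&8&G_2\times G_2\\
E_6&27&3&F_4
\end{array}
$$

\section{Proof of Theorem \ref{main}}

By Lemma \ref{enough} and (\ref{derived}), it suffices to show that $BG$ is Tate for each simply connected simple group allowed in the theorem. Types $A$ and $C$ are done, and they cover $\Spin_n$ for $3\leq n\leq6$. A Levi subgroup of a simply connected group has simply connected derived group. So the condition on Levi subgroups holds as soon as all proper subdiagrams of the Dynkin diagram have been treated.

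\subsection{Using spinors}\label{spinors}
We apply Corollary \ref{one} in the following order.
\begin{itemize}
\item[(a)] For $G_2$ we have $H=\SL_3$. Both $B\SL_3$ and $B(\SL_3\rtimes S_2)$ are Tate, so $BG_2$ is Tate whatever the outer class is.
\item[(b)] For $\Spin_7$, $\Spin_8$, $\Spin_9$, $\Spin_{10}$ take $\dim V=8,8,16,10$. Then $H$ is $G_2$, $\Spin_7$, $\Spin_7$, $\Spin_9$, respectively. These groups have no outer automorphism, so we may take $\theta=1$.
\item[(c)] For $\Spin_{11}$ take $\dim V=32$. Both $B\SL_5$ and $B(\SL_5\rtimes S_2)$ are Tate. For $\Spin_{12}$ take $\dim V=12$, with $H=\Spin_{11}$ and $\theta=1$.
\item[(d)] For $\Spin_{14}$ take $\dim V=64$. The Levi subgroups involve only type $A$ and $\Spin_{2m}$ with $m\leq6$. Both $B(G_2\times G_2)$ and $B((G_2\times G_2)\rtimes S_2)$ are Tate, by (a) and Lemma \ref{wreath}.
\item[(e)] Apply the corollary in the opposite direction to $\Spin_{14}$ with $\dim V=14$. This shows that $B\Spin_{13}$ is Tate.
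\end{itemize}
This proves the theorem for $G_2$ and the spin groups.

Now apply the opposite direction to the vector representations of $\Spin_7$ and $\Spin_9$. An element sending $v$ to $-v$ has determinant $-1$ on $v^\perp$, so its outer class is a diagram involution. Therefore
\begin{equation}\label{pin}
B(\SL_4\rtimes S_2)\ \text{ and }\ B(\Spin_8\rtimes S_2)\ \text{ are Tate},
\end{equation}
where $S_2$ acts by a pinned diagram involution.

\subsection{Using triality}
We use standard facts on octonions and Albert algebras from \cite{SV, KMRT}. Let $\OO$ be the octonion algebra over $k$, with norm $q$ and trace $\mathrm{tr}$. On $V=\OO^3$ put
$$q_1=q(x),\quad q_2=q(y),\quad q_3=q(z),\quad t=\mathrm{tr}(xyz),\quad\Delta=t^2-4q_1q_2q_3.$$
The group $\Spin_8$ is the subgroup of $\SO(\OO)^3$ that preserves $t$. It is transitive on pairs $(x,y)$ with $q_1=q_2=1$, and the stabilizer of $(1,1)$ is $G_2=\mathrm{Aut}(\OO)$, acting diagonally. Let $S_3$ act on $V$ by cyclic permutations and by $(x,y,z)\mapsto(\bar y,\bar x,\bar z)$. It centralizes $G_2$ and acts on $\Spin_8$ by pinned diagram automorphisms.

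For $\Sigma\subset S_3$ put $G_\Sigma=\Spin_8\rtimes\Sigma$. Write $G$ for $G_{S_3}$ and $G_{(12)}$ for the group generated by $\Spin_8$ and the transposition above. Our goal is to prove that $BG$ is Tate.

\begin{lemma}\label{levi}
Every $G_\Sigma$ satisfies the hypothesis of Proposition \ref{null}.
\end{lemma}

\begin{proof}
The centralizer of a nontrivial torus is that of a general cocharacter $\lambda$ of it, which we may take to be dominant. It equals $M\rtimes\Sigma_\lambda$, with $M$ a proper standard Levi subgroup. The case $\Sigma_\lambda=1$ is known, so assume $\Sigma_\lambda\neq1$.

The character group of $M/M'$ has a basis of fundamental weights permuted by $\Sigma_\lambda$. Hence $\{\tw BM\}=\{\tw BM'\}\{\tw B(M/M')\}$, and $B(M/M')$ is Artin--Tate. A stable proper subdiagram of $D_4$ gives one of three cases: $M'$ is a permuted product of groups $\SL_2$, or $\SL_3$ with trivial action, or $\SL_4$ with its diagram involution. In the first two cases $BM$ is Artin--Tate by Lemma \ref{perm}. In the third, $\SL_4\rtimes S_2$ is the kernel of a surjection $M\rtimes\Sigma_\lambda\to\Gm$, and (\ref{pin}) applies.
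\end{proof}

Let $C\cong k\times k$ be the diagonal subalgebra of $\OO$ in Zorn's vector matrix model. Its stabilizer in $G_2$ is $\SL_3\rtimes S_2$. Here $\SL_3$ fixes $C$ pointwise, while $S_2$ exchanges the factors of $C$ and acts on $\SL_3$ by inverse transpose. In the coordinates $(a_i,b_i)_{i=1,2,3}$ on $C^3$ we have
$$q_i=a_ib_i,\qquad t=a_1a_2a_3+b_1b_2b_3,\qquad\Delta=(a_1a_2a_3-b_1b_2b_3)^2.$$
Let $N$ be the stabilizer of the subspace $C^3$ in $G$.

\begin{lemma}\label{planes}
For every $\Sigma$, the inclusion induces $[C^3_{\Delta\neq0}/(N\cap G_\Sigma)]\cong[V_{\Delta\neq0}/G_\Sigma]$.
\end{lemma}

\begin{proof}
To a point with $\Delta\neq0$ we attach, equivariantly, the spaces
$$P_1=\langle x,\overline{yz}\rangle,\qquad P_2=\langle y,\overline{zx}\rangle,\qquad P_3=\langle z,\overline{xy}\rangle.$$
The norm has discriminant $\Delta$ in each of these bases, so they are nondegenerate planes. The identities
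$$x(\bar x\bar z)=q_1\bar z,\qquad(\bar z\bar y)y=q_2\bar z,\qquad(zx)(yz)=z(xy)z=tz-q_3\,\overline{xy}$$
show that $\overline{P_1P_2}\subset P_3$. Using $\Spin_8$ we may assume that $1\in P_1$ and $1\in P_2$. Then the three planes coincide and form a composition subalgebra, which $G_2$ moves to $C$. We have thus defined an equivariant map from $V_{\Delta\neq0}$ to $G/N$, on which $\Spin_8$ is transitive. Its fibre over $(C,C,C)$ is $C^3_{\Delta\neq0}$.
\end{proof}

We next describe $N$. Let $D$ be the torus of triples $(d_1,d_2,d_3)$ of norm one elements of $C$ with product $1$. It embeds in $N\cap\Spin_8$ by
$$(x,y,z)\longmapsto(d_2x\bar d_3,\ d_3y\bar d_1,\ d_1z\bar d_2).$$
It commutes with $\SL_3$ and meets it in the centre $\mu_3$. The group $S_3$ permutes the $d_i$, and $S_2$ inverts them. On $C^3$ the torus $D$ acts through
$$T=D/\mu_3\cong\{(s_1,s_2,s_3):s_1s_2s_3=1\},\qquad(a_i,b_i)\mapsto(s_ia_i,s_i^{-1}b_i).$$
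An element of $N\cap\Spin_8$ preserves the $q_i$ and $t$, so it acts on $C^3$ through $T\rtimes S_2$. The kernel of this action is $\SL_3$. Hence $N^\circ=\SL_3\cdot D$ and $N/N^\circ=\Gamma$, where $\Gamma=S_3\times S_2$ permutes the six coordinates.

Identify $D$ with the diagonal torus of $\SL_3$ by a map $\delta$ that is the identity on $D\cap\SL_3$ and is compatible with permutations. Lift $T$ to $N$ by $d\mapsto d\,\delta(d)^{-1}$. Multiply each $\pi\in S_3$ by $\mathrm{sgn}(\pi)$ times its permutation matrix in $\SL_3$. Together with $S_2$, these lifts form a complement to $\SL_3$, and
\begin{equation}\label{semi}
N\cong\SL_3\rtimes(T\rtimes\Gamma).
\end{equation}
Here $T$ acts on $\SL_3$ as the diagonal torus of $\mathrm{PGL}_3$, the group $S_3$ by permutation matrices, and $S_2$ by inverse transpose.

\begin{lemma}\label{normalizer}
The $\Gamma$-stack $BN^\circ$ is Artin--Tate.
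\end{lemma}

\begin{proof}
By (\ref{semi}), the fibres of $\tw BN^\circ\to\tw BT$ are stacks $B\SU(A)$ with $A$ of degree $3$. The centre of $A$ is the quadratic algebra given by $\Gamma\to S_2$. The associated varieties $P$ are the fibres of $\tw[\PP^2\times\PP^2/T]\to\tw BT$, where $T$ acts on the two factors by opposite weights and $S_2$ exchanges them. By Proposition \ref{unitary}(ii) and Lemma \ref{fibre},
$$\{\tw BN^\circ\}=\alpha\{\tw BT\}+\beta\{\tw[\PP^2\times\PP^2/T]\}.$$
We show that both stacks on the right are Artin--Tate.

The action on $C^3$ embeds $T$ in a permutation torus $\Gm^6$. The quotient is
$$Q=\{(q_1,q_2,q_3,\mu,\mu')\in\Gm^5:\ q_1q_2q_3=\mu\mu'\},$$
with $\mu=\prod a_i$ and $\mu'=\prod b_i$. Scalar multiplication is an equivariant isomorphism $Q\times\Gm\to\Gm^5$. Hence
$$\{\tw BT\}=(\LL-1)^{-1}\{\tw\Gm^5\}\{\tw B\Gm^6\},$$
and Lemma \ref{perm} applies.

Next, $[\PP^2\times\PP^2/T]=[(\A^3\setminus0)^2/S]$, where $S$ consists of the pairs $(s,s')\in\Gm^3\times\Gm^3$ with $s_is_i'$ independent of $i$. The action of $S$ extends to this permutation torus $\Gm^6$, and $\Gm^6/S\cong\Gm^3/\Gm$. Hence
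$$\{\tw[\PP^2\times\PP^2/T]\}=(\LL-1)^{-1}\{R(\A^3\setminus0)\}\{\tw\Gm^3\}\{\tw B\Gm^6\},$$
which has the required form as well.
\end{proof}

For $J\subset\{1,2,3\}$, let $V_J$ be the locus where $q_i=0$ exactly for $i\in J$.

\begin{lemma}\label{open}
The stack $[V_\emptyset/G]$ is Tate.
\end{lemma}

\begin{proof}
Let $Z\cong\mu_2^2$ be the centre of $\Spin_8$. It acts on $V$ by sign changes with product $1$. Let $E=(k^\times)^3\subset V$ be the torus of scalar triples. The functions $c_1c_2c_3/c_i^2$ identify $E/Z$ with a permutation torus, so the stack
$$\mathcal E=[E/(Z\rtimes S_3)]$$
is Tate.

By Lemma \ref{planes}, the part $\Delta\neq0$ has class $\{[\Gm^6/N]\}-\{[X/N]\}$, where $X\subset\Gm^6$ is given by $\prod a_i=\prod b_i$. A twist of $[\Gm^6/N^\circ]$ has class $\{\tw\Gm^6\}\{\tw BN^\circ\}$. So $[\Gm^6/N]$ is Tate by Lemmas \ref{perm} and \ref{normalizer}. Further, $X=T\cdot E$, and an element of $T$ takes a point of $E$ into $E$ exactly when it lies in the image $T[2]$ of $Z$. Therefore
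$$[X/N]\cong B(\SL_3\rtimes S_2)\times\mathcal E,$$
which is Tate.

For the part $\Delta=0$, let $\Nu_7$ be the cone of octonions with trace and norm zero. Consider the map
$$E\times\Nu_7\to V_\emptyset\cap\{\Delta=0\},\qquad(c,n)\mapsto\big(c_1(1+n),c_2(1+n),c_3(1+n)\big).$$
It is equivariant for $G_2\times(Z\rtimes S_3)\subset G$, where $S_3$ acts on $\Nu_7$ by the sign. We claim that it induces an equivalence on the $k$-points of the quotient stacks. To check this we may omit $S_3$ on both sides. Both sides then lie over $E/Z=\{t^2=4q_1q_2q_3\neq0\}$, and by rescaling it is enough to treat the fibre $q_i=1$, $t=2$.

Moving $(x,y)$ to $(1,1)$ identifies the target fibre with $[\Nu_7/G_2]$. It has two points, distinguished by whether $z=\overline{xy}$. At the image of $n$ we have $z=1+n$ and $\overline{xy}=1-2n$, so the map is bijective on points. On automorphism groups it is an injection between isomorphic algebraic groups, hence an isomorphism. This proves the claim.

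Twisting a cone by a scalar action does not change it, by Hilbert's Theorem 90. By Lemma \ref{fibre}, the part $\Delta=0$ therefore has class $\{\mathcal E\}\{[\Nu_7/G_2]\}$. This lies in $\T$ by Proposition \ref{null} and \S\ref{spinors}.
\end{proof}

\begin{proposition}\label{triality}
The stack $B(\Spin_8\rtimes S_3)$ is Tate.
\end{proposition}

\begin{proof}
The maps $(q_1,q_2):\OO^2\to\A^2$ and $(q_1,q_2,q_3,t):V\to\A^4$ are surjective, and their general fibres are single $\Spin_8$-orbits. For the second map both facts can be checked on $C^3$, by Lemma \ref{planes}. By Igusa's criterion \cite[\S4]{PV} they are the quotient maps, so their zero fibres are the null cones.

Thus $V_{123}$ is the union of $\Nu(V)$ and the locus $t\neq0$. The latter lies in $V_{\Delta\neq0}$ and meets $C^3$ in two coordinate tori of dimension $3$. Its quotient by any $G_\Sigma$ is Tate by Lemmas \ref{planes}, \ref{perm} and \ref{normalizer}. By Lemma \ref{levi} and Proposition \ref{null},
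\begin{equation}\label{all}
\{[V_{123}/G_\Sigma]\}\equiv\{BG_\Sigma\}.
\end{equation}
For $\Spin_8$ and $G_{(12)}$ this class lies in $\T$, by \S\ref{spinors}.

The set $V_{12}\sqcup V_{123}$ is $\Nu(\OO^2)\times\OO$. Its quotients by these two groups are Tate by Proposition \ref{null}. Hence $[V_{12}/\Spin_8]$ and $[V_{12}/G_{(12)}]$ are Tate. Likewise
$$V_3\sqcup(V_{13}\sqcup V_{23})\sqcup V_{123}=\OO^2\times\Nu(\OO)$$
has a Tate quotient by $G_{(12)}$. The middle piece contributes $[V_{13}/\Spin_8]\cong[V_{12}/\Spin_8]$, so $[V_3/G_{(12)}]$ is Tate. Finally, Lemma \ref{open} and (\ref{all}) give
\begin{align*}
\LL^{24}\{BG\}&=\{[V_\emptyset/G]\}+\{[V_3/G_{(12)}]\}+\{[V_{12}/G_{(12)}]\}+\{[V_{123}/G]\}\\
&\equiv\{BG\}.
\end{align*}
Since $\LL^{24}-1$ is a unit of $\T$, the proposition follows.
\end{proof}

\subsection{Completing the proof}
Let $\mathcal J$ be the Albert algebra over $k$, so that $F_4=\mathrm{Aut}(\mathcal J)$. The group $F_4$ is transitive on unordered triples of orthogonal primitive idempotents, with stabilizer $G=\Spin_8\rtimes S_3$. It is also transitive on primitive idempotents $e$. The stabilizer of $e$ is $\Spin_9$, and the traceless part of the Peirce space $\mathcal J_0(e)$ is its vector representation. We stratify $\mathcal J$ by the roots of the cubic characteristic polynomial.

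An element with three distinct roots is a linear combination, with distinct coefficients, of a unique triple of such idempotents. This stratum of $[\mathcal J/F_4]$ is the quotient by $G$ of the complement of the diagonals in $\A^3$. Its class is
$$(\LL^3-\LL)\{BG\}-(\LL^2-\LL)\{BG_{(12)}\},$$
which lies in $\T$ by Proposition \ref{triality} and (\ref{pin}).

An element with a simple root $a$ and a double root $b$ is uniquely of the form $ae+b(1-e)+n$. Here $e$ is a primitive idempotent and $n$ is a null vector in the traceless part of $\mathcal J_0(e)$. This stratum has class $(\LL^2-\LL)\{[\Nu(k^9)/\Spin_9]\}$, which lies in $\T$ by Proposition \ref{null}.

An element with a triple root is a scalar plus a nilpotent element. The nilpotent elements form $\Nu(\mathcal J)$, because the coefficients of the characteristic polynomial generate the invariants. The proper Levi subgroups of $F_4$ have already been treated, so Proposition \ref{null} applies. Adding the three strata, we find
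$$\LL^{27}\{BF_4\}\equiv\LL\{BF_4\}.$$
Hence $BF_4$ is Tate.

The proper Levi subgroups of $E_6$ involve only type $A$, $\Spin_8$ and $\Spin_{10}$, and $F_4$ has no outer automorphism. By Corollary \ref{one} and the last row of the table, $BE_6$ is Tate. This proves Theorem \ref{main}.\qed

\begin{thebibliography}{99}
\bibitem{BD} K. Behrend and A. Dhillon, {\it On the motivic class of the stack of bundles}, Adv. Math. {\bf 212} (2007).
\bibitem{Be} D. Bergh, {\it Motivic classes of some classifying stacks}, J. London Math. Soc. {\bf 93} (2016).
\bibitem{Br} T. Bridgeland, {\it An introduction to motivic Hall algebras}, Adv. Math. {\bf 229} (2012).
\bibitem{BP} M. Brion and E. Peyre, {\it The virtual Poincar\'e polynomials of homogeneous spaces}, Compositio Math. {\bf 134} (2002).
\bibitem{CP} M. C. Clarke and A. Premet, {\it The Hesselink stratification of nullcones and base change}, Invent. Math. {\bf 191} (2013).
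\bibitem{DY} A. Dhillon and M. B. Young, {\it The motive of the classifying stack of the orthogonal group}, Michigan Math. J. {\bf 65} (2016).
\bibitem{E1} T. Ekedahl, {\it The Grothendieck group of algebraic stacks}, arXiv:0903.3143.
\bibitem{E2} T. Ekedahl, {\it A geometric invariant of a finite group}, arXiv:0903.3148.
\bibitem{GG} S. Garibaldi and R. M. Guralnick, {\it Spinors and essential dimension}, Compositio Math. {\bf 153} (2017).
\bibitem{H} W. H. Hesselink, {\it Desingularizations of varieties of nullforms}, Invent. Math. {\bf 55} (1979).
\bibitem{I} J. Igusa, {\it A classification of spinors up to dimension twelve}, Amer. J. Math. {\bf 92} (1970).
\bibitem{Ki} F. C. Kirwan, {\it Cohomology of quotients in symplectic and algebraic geometry}, Math. Notes 31, Princeton Univ. Press, 1984.
\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, {\it The book of involutions}, Amer. Math. Soc. Colloq. Publ. 44, 1998.
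\bibitem{Kr} A. Kresch, {\it Cycle groups for Artin stacks}, Invent. Math. {\bf 138} (1999).
\bibitem{PT} R. Pirisi and M. Talpo, {\it On the motivic class of the classifying stack of $G_2$ and the spin groups}, Int. Math. Res. Not. (2019).
\bibitem{P} V. L. Popov, {\it Classification of spinors of dimension fourteen}, Trans. Moscow Math. Soc. (1980).
\bibitem{PV} V. L. Popov and E. B. Vinberg, {\it Invariant theory}, in Algebraic Geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.
\bibitem{RS} Z. Reichstein and F. Scavia, {\it The Noether problem for spinor groups of small rank}, J. Algebra {\bf 548} (2020).
\bibitem{Sc} F. Scavia, {\it On the motivic class of an algebraic group}, Algebra Number Theory {\bf 14} (2020).
\bibitem{SV} T. A. Springer and F. D. Veldkamp, {\it Octonions, Jordan algebras and exceptional groups}, Springer, 2000.
\bibitem{TV} M. Talpo and A. Vistoli, {\it The motivic class of the classifying stack of the special orthogonal group}, Bull. London Math. Soc. {\bf 49} (2017).
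\end{thebibliography}

\end{document}
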